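# Ising model susceptibility: the Fuchsian differential operator for χ⁽ⁿ⁾ and its elliptic left factor for every n

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for every $n\ge2$, that the minimal differential operator of the $n$-particle contribution to the susceptibility of the isotropic square lattice Ising model has a left factor equivalent to the $(n-1)$-th symmetric power of the operator of the complete elliptic integrals. This remains true after subtracting any combination of lower contributions, which settles a conjecture of Bostan et al. The factor had been observed for $n\le6$ in equations guessed from long series. We show that it occurs exactly once and that it alone is responsible for the highest logarithm, $\ln^{n-1}$. We also prove that the Picard–Fuchs operator of the $n$-particle integrand annihilates every lower contribution of the same parity.

**AMS classification numbers:** 82B20, 34M35, 14D05, 32G20

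## 1. Introduction

Wu, McCoy, Tracy and Barouch [1] expanded the zero-field susceptibility of the square lattice Ising model in $n$-particle contributions $\chi^{(n)}$, with $n$ odd above the critical temperature and even below it. Up to an algebraic prefactor, $\chi^{(n)}$ is an $(n-1)$-fold integral $\tilde\chi^{(n)}(w)$, where $w=s/(2+2s^2)$ and $s=\sinh(2J/kT)$ [2]. We write $\mathbf L_n$ for the monic operator of minimal order in $\mathbb C(w)[d/dw]$ that annihilates $\tilde\chi^{(n)}$.

Our knowledge of these operators comes from series. Zenine, Boukraa, Hassani and Maillard found $\mathbf L_3$ in [3] and $\mathbf L_4$ in [4]. They observed in [4] that $\mathbf L_4$ annihilates $\tilde\chi^{(2)}$, and conjectured similar embeddings for all $n$. They also found that the operator of $\tilde\chi^{(4)}-\frac13\tilde\chi^{(2)}$ has a left factor $M_2$ of order four. The operators $\mathbf L_5$ and $\mathbf L_6$, of orders 33 and 52, were later obtained modulo primes [6, 7, 8], and the former also in exact arithmetic [9].

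These computations revealed a pattern. Put
$$K={}_2F_1(\tfrac12,\tfrac12;1;16w^2),\qquad E={}_2F_1(-\tfrac12,\tfrac12;1;16w^2),$$
and let $L_E$ be the second order operator of $E$. For $3\le n\le6$, after lower contributions are subtracted, the left-most factor is equivalent to $\mathrm{Sym}^{n-1}(L_E)$ [5, 7, 8]. Here two operators are *equivalent* if an operator with rational coefficients maps the solutions of one bijectively onto those of the other. Bostan et al. [7] conjectured that this left factor occurs for every $n$.

We prove this conjecture directly from the integrals. The main idea is that the integration cycle, added to its mirror image, is a transverse slice of a real subtorus of the $n$-th power of an elliptic curve. The monodromy of that subtorus is a symmetric power, and what remains cannot produce the logarithm $\ln^{n-1}$.

Section 2 writes $\tilde\chi^{(n)}$ as a period, and Section 3 determines its highest logarithm. The factorization is proved in Section 4. Section 5 treats the embedding of lower contributions. Sections 6 and 7 contain comments and conclusions, and two calculations are left to the appendices.

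## 2. $\tilde\chi^{(n)}$ as a period

### 2.1 The integrals

For $0<w<1/4$ define $\gamma_i>0$ by $\cosh\gamma_i+\cos\phi_i=1/(2w)$, and put
$$x_i=e^{-\gamma_i},\qquad Z_i=e^{\mathrm i\phi_i},\qquad y_i=\frac1{\sinh\gamma_i}=\frac{2x_i}{1-x_i^2}.$$
With the constraint $Z_1\cdots Z_n=1$, one has [2, 7]
$$\tilde\chi^{(n)}=\frac1{n!}\int F\,\prod_{j=1}^{n-1}\frac{d\phi_j}{2\pi},\qquad 
F=\frac{1+x_1\cdots x_n}{1-x_1\cdots x_n}\,\prod_{i}y_i\,\prod_{i<j}g_{ij},\tag{1}$$
where each angle runs over a full period and
$$g_{ij}=\frac{\sin^2\frac12(\phi_i-\phi_j)}{\sinh^2\frac12(\gamma_i+\gamma_j)}=-\frac{(Z_i-Z_j)^2}{Z_iZ_j}\,\frac{x_ix_j}{(1-x_ix_j)^2}.\tag{2}$$

### 2.2 The spectral curve

Each point $P_i=(x_i,Z_i)$ lies on the classical spectral curve
$$\mathcal E:\quad x+x^{-1}+Z+Z^{-1}=w^{-1},\tag{3}$$
which we close in $\mathbb P^1\times\mathbb P^1$. It is smooth of genus one for $w\ne0,\pm1/4,\infty$.

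The map $Z:\mathcal E\to\mathbb P^1$ is a double cover, branched where $Z+1/Z=1/w\pm2$. Its sheets are exchanged by $\sigma(x,Z)=(1/x,Z)$. For $0<w<1/4$, two branch points lie inside the unit circle and two lie outside. Thus $\{|Z|\le1\}$ and $\{|Z|\ge1\}$ are annuli in $\mathcal E$. Their common boundary consists of the circle $\alpha=\{|Z|=1,\ 0<x<1\}$ and the circle $\sigma\alpha$.

The form $du=y\,d\phi$ is holomorphic on $\mathcal E$, and
$$\oint_\alpha\frac{du}{2\pi}=\iint\frac{d\phi\,d\psi}{(2\pi)^2}\,\frac{2w}{1-2w(\cos\phi+\cos\psi)}=2wK .$$
Integration of $du/(4\pi w)$ therefore identifies $H=H_1(\mathcal E,\mathbb C)$, with its monodromy, with the solution space of the hypergeometric equation of $K$. That equation is equivalent to $L_E$.

The local monodromies on $H$ at $w=0,\pm1/4,\infty$ are nontrivial and unipotent. Those at $0$ and $1/4$ have different fixed lines, so they generate a Zariski dense subgroup of $SL_2$. Hence **$\mathrm{Sym}^kH$ is irreducible, and its monodromy at each of these four points is a single Jordan block of size $k+1$.**

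### 2.3 The form and the cycle

Let $U=U_n$ be the set of $(P_1,\dots,P_n)\in\mathcal E^n$ with all coordinates finite and nonzero, and with
$$Z_1\cdots Z_n=1,\qquad x_1\cdots x_n\ne1,\qquad x_ix_j\ne1\quad(i\le j).$$
Since $x_i^2\ne1$, each $Z_i$ is a local coordinate at $P_i$. So $U$ is smooth of dimension $n-1$, and
$$\omega_n=\frac F{n!}\,\bigwedge_{j=1}^{n-1}\frac{dZ_j}{2\pi \mathrm iZ_j}$$
is a regular form on it. Formula (1) is the integral of $\omega_n$ over the torus $c=U\cap(\alpha\times\dots\times\alpha)$, oriented by $\phi_1,\dots,\phi_{n-1}$.

Apply $\sigma$ to all the points. Each $y_i$ and the first factor of $F$ change sign, while $g_{ij}$ is unchanged. Thus $\sigma^*\omega_n=(-1)^{n-1}\omega_n$, and
$$\int_C\omega_n=2\tilde\chi^{(n)},\qquad C=c+(-1)^{n-1}\sigma c.\tag{4}$$

## 3. The Fuchsian equation and its logarithms

Varieties defined over $\mathbb C(w)$ form locally trivial families once finitely many values of $w$ are removed. We remove such values whenever needed and take a base point in $(0,1/4)$. Loops then act on cycles by transport and on periods by analytic continuation. We use three standard facts.

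**(a) Regularity** [11]. The periods of a closed regular form on a family of smooth algebraic varieties satisfy a Fuchsian equation.

**(b) The monodromy theorem** [12, 13]. For a family of algebraic varieties, possibly singular or noncompact, the local monodromy $T$ on $H^k$ at any point of the $w$-sphere satisfies $(T^d-1)^{k+1}=0$ for some $d\ge1$. By duality the same holds on $H_k$.

**(c) Riemann's argument.** Let $L$ be Fuchsian. Every monodromy-stable subspace of its solutions is the solution space of a right factor of $L$. Every monodromy-equivariant linear map from its solutions to those of another Fuchsian operator is induced by an operator in $\mathbb C(w)[d/dw]$. In both cases Cramer's rule gives coefficients that are single valued and of moderate growth, hence rational.

By (a) and (c), $\mathbf L_n$ is Fuchsian, and its solution space $\mathcal S_n$ is spanned by the analytic continuations of $\tilde\chi^{(n)}$.

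We say that a monodromy representation has *logarithmic degree at most $k$* if every local monodromy satisfies $(T^d-1)^{k+1}=0$ for some $d$. For solutions of a Fuchsian equation, this means that the exponents are rational and no power of a logarithm beyond the $k$-th occurs. The property passes to subspaces, quotients and sums. By (b),
$$\mathcal S_n\ \text{has logarithmic degree at most}\ n-1.\tag{5}$$

This bound is reached at the critical point.

**Proposition 1.** *For $n\ge2$ there is a constant $A_n$ such that, as $\varepsilon=1-4w\to0^+$,*
$$\tilde\chi^{(n)}=\frac{A_n}{\varepsilon}-\frac{1+o(1)}{8\,(n-1)!}\left(\frac{\ln(1/\varepsilon)}{2\pi}\right)^{n-1}.\tag{6}$$

A term $\ln^{n-1}$ is known from [5] for $n=3,4$, and is stated for general $n$ in [6]. Our argument needs its amplitude to be nonzero for every $n$, so we prove (6) in Appendix A. For $n=2$ the term is $\ln\varepsilon/(16\pi)$, as required by $\tilde\chi^{(2)}=4w^4\,{}_2F_1(\frac32,\frac52;3;16w^2)$. For $n=3$ it is $-\ln^2\varepsilon/(64\pi^2)$, in agreement with the connection matrix of [5].

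## 4. Factorization of the differential operator

**Theorem 1.** *Let $n\ge2$ and $\Phi=\tilde\chi^{(n)}+\sum_{k<n}\lambda_k\tilde\chi^{(k)}$, with arbitrary constants $\lambda_k$. The minimal monic operator $L$ of $\Phi$ is Fuchsian and has a unique factorization into monic operators*
$$L=M\cdot N$$
*in which $M$ is equivalent to $\mathrm{Sym}^{n-1}(L_E)$. In particular, $M$ is irreducible of order $n$. Moreover:*

1. *$N(\Phi)$ is a nonzero homogeneous polynomial of degree $n-1$ in $K$ and $E$, with coefficients in $\mathbb C(w)$.*
2. *There is an operator $Q\in\mathbb C(w)[d/dw]$ with $Q(\Phi)=K^{n-1}$.*
3. *The highest power of a logarithm in the solutions of $L$ is $n-1$. It occurs at each of the points $w=0,\pm1/4,\infty$.*
4. *The solutions of $N$ have logarithmic degree at most $n-2$. Hence no factor of $N$ is equivalent to $\mathrm{Sym}^k(L_E)$ with $k\ge n-1$.*

Taking all $\lambda_k=0$ gives the statement for $\mathbf L_n$. The "depleted" series of [7, 8] are other special cases.

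### 4.1 The cycle as a slice of a subtorus

Resolve the singularities of the closure of $U$ in $\mathcal E^n$, over $\mathbb C(w)$. This gives a smooth projective variety $Y$ of dimension $n-1$ containing $U$ as a dense open set, and a morphism $f:Y\to\mathcal E^n$ extending the inclusion, with $f^{-1}(U)=U$. Put $D=Y\setminus U$, and let
$$j:H_{n-1}(U)\to H_{n-1}(Y)$$
be the natural map. All homology has complex coefficients.

**Lemma 1.** *There is a monodromy-equivariant linear map $b:\mathrm{Sym}^{n-1}H\to H_{n-1}(Y)$ with $b(\alpha^{n-1})=j(C)$.*

*Proof.* Define real coordinates $(a,t)$ near the two boundary circles by
$$Z=e^{\mathrm ia-t}\quad\text{near }\alpha,\qquad Z=e^{-\mathrm ia+(t-\pi)}\quad\text{near }\sigma\alpha .\tag{7}$$
In both cases $a+\mathrm it$ is a holomorphic coordinate, so the two charts induce the same orientation. They therefore extend across the two annuli to a diffeomorphism $P:(\mathbb R/2\pi\mathbb Z)^2\to\mathcal E$. It satisfies $|Z|<1$ for $0<t<\pi$ and $|Z|>1$ for $\pi<t<2\pi$.

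Consider the real $(n+1)$-dimensional torus
$$\Gamma=\{(P(a_1,t),\dots,P(a_n,t))\}\subset\mathcal E^n,$$
on which all the points have the same coordinate $t$.

We first compute its class. Let $\beta\in H$ be the class of a $t$-circle, and let $v_i$ denote a class $v\in H$ placed in the $i$-th factor. In $H_{n+1}(\mathcal E^n)=\bigwedge^{n+1}(H^{\oplus n})$,
$$[\Gamma]=\alpha_1\wedge\dots\wedge\alpha_n\wedge(\beta_1+\dots+\beta_n)=\sum_i(-1)^{n-i}\,\alpha_i\wedge\beta_i\wedge\bigwedge_{k\ne i}\alpha_k .$$
Each $\alpha_i\wedge\beta_i$ is the fundamental class of a factor, so it is monodromy invariant. The expression $\sum_i(-1)^{n-i}\alpha_i\wedge\beta_i\wedge\bigwedge_{k\ne i}v_k$ is homogeneous of degree $n-1$ in $v$. It thus defines an equivariant linear map
$$\mathrm{Sym}^{n-1}H\to H_{n+1}(\mathcal E^n),\qquad \alpha^{n-1}\mapsto[\Gamma].\tag{8}$$

Next we intersect $\Gamma$ with $f(Y)$. At a point of $\Gamma$, either all $|Z_i|\le1$ or all $|Z_i|\ge1$. The product $\zeta=Z_1\cdots Z_n$ is therefore a well-defined holomorphic map to $\mathbb P^1$ near $\Gamma$, and $\zeta=1$ on $\Gamma\cap f(Y)$. On $\Gamma$ the equation $|\zeta|=1$ forces $t=0$ or $t=\pi$. Hence
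$$\Gamma\cap f(Y)=c\cup\sigma c\subset U.$$

By (7), the restriction of $\log\zeta$ to $\Gamma$ near these two components is, modulo $2\pi\mathrm i$,
$$\mathrm i\sum_k a_k-nt\qquad\text{and}\qquad-\Big(\mathrm i\sum_k a_k-n(t-\pi)\Big).$$
Both maps are submersions to $\mathbb C$, so the intersection is transverse. Multiplication by $-1$ preserves the orientation of $\mathbb C$. The two components therefore receive the same orientation in the coordinates $a_1,\dots,a_{n-1}$. Since $a_k=\phi_k$ on $c$ and $a_k=-\phi_k$ on $\sigma c$, the oriented intersection is
$$\pm\big(c+(-1)^{n-1}\sigma c\big)=\pm C.$$

It follows that the equivariant Gysin map
$$H_{n+1}(\mathcal E^n)\cong H^{n-1}(\mathcal E^n)\xrightarrow{\,f^*\,}H^{n-1}(Y)\cong H_{n-1}(Y)$$
sends $[\Gamma]$ to $\pm j(C)$. Composing with (8) and adjusting the sign gives $b$. ∎

### 4.2 The remaining cycles

**Lemma 2.** *The kernel of $j$ has logarithmic degree at most $n-2$.*

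*Proof.* By the exact sequence of the pair $(Y,U)$, the kernel is a quotient of $H_n(Y,U)$. As $Y$ is a compact oriented manifold of real dimension $2n-2$, Lefschetz duality gives an equivariant isomorphism $H_n(Y,U)\cong H^{n-2}(D)$. Now apply (b) to the family $D$. ∎

### 4.3 Proof of Theorem 1

Let $V\subset H_{n-1}(U)$ be the span of the monodromy orbit of $C$, and let $V_0=V\cap\ker j$. The orbit of $\alpha^{n-1}$ spans the irreducible space $\mathrm{Sym}^{n-1}H$. Lemma 1 therefore shows that $j(V)$ is the image of $b$. We obtain an equivariant surjection
$$\mathrm{Sym}^{n-1}H\to V/V_0,\qquad\alpha^{n-1}\mapsto C.\tag{9}$$

Consider the space of functions
$$\mathcal N=\Big\{\int_v\omega_n:\ v\in V_0\Big\}+\sum_{k<n}\mathcal S_k .$$
It is the solution space of a Fuchsian operator. By Lemma 2 and (5), it has logarithmic degree at most $n-2$.

We claim that $\tilde\chi^{(n)}\notin\mathcal N$. Otherwise, near $\varepsilon=0$, the function $\tilde\chi^{(n)}-A_n/\varepsilon$ would be a finite sum of terms $\varepsilon^r\ln^k\varepsilon$ times convergent power series, with $r$ rational and $k\le n-2$. It would then vanish, or be asymptotic to a nonzero multiple of one such monomial. Both alternatives contradict (6).

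Let $\mathcal S$ be the span of the analytic continuations of $\Phi$. By (a) and (c), $L$ is Fuchsian with solution space $\mathcal S$. By (4), the period of $C$ is congruent to $2\Phi$ modulo $\mathcal N$. Composing (9) with integration of $\omega_n/2$ thus gives an equivariant surjection
$$\mathrm{Sym}^{n-1}H\to(\mathcal S+\mathcal N)/\mathcal N\cong\mathcal S/(\mathcal S\cap\mathcal N),\qquad\alpha^{n-1}\mapsto\Phi.\tag{10}$$
This map is nonzero by the claim. Its source is irreducible, so **(10) is an isomorphism.**

By (c), $\mathcal S\cap\mathcal N$ is the solution space of a monic right factor $N$ of $L$. Write $L=M\cdot N$. The solution space of $M$ is $N(\mathcal S)\cong\mathcal S/(\mathcal S\cap\mathcal N)$.

By (10) and Section 2.2, this space is isomorphic to the span of the continuations of $K^{n-1}$, with $N(\Phi)$ corresponding to $K^{n-1}$. Fact (c) realizes this isomorphism and its inverse by differential operators. This proves that $M$ is equivalent to $\mathrm{Sym}^{n-1}(L_E)$, and it proves statement 2. It also proves statement 1, because $K'$ and $E'$ are $\mathbb C(w)$-linear in $K$ and $E$.

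The upper bound in statement 3 follows from (5). It is attained because $\mathrm{Sym}^{n-1}H$ has a Jordan block of size $n$ at the four points. Statement 4 holds because the solutions of $N$ lie in $\mathcal N$.

Finally, let $L=M'\cdot N'$ be another such factorization. Then $N'(\mathcal S\cap\mathcal N)$ is isomorphic to a subrepresentation of $\mathrm{Sym}^{n-1}H$ of logarithmic degree at most $n-2$, so it is zero. The monic operators $N$ and $N'$ have the same order, and are therefore equal. ∎

## 5. Embedding of the lower contributions

Let $\boldsymbol\Lambda_n$ be the *Picard–Fuchs operator* of $\omega_n$, that is, the monic operator whose solutions are the periods of $\omega_n$ over all cycles of $U_n$. It exists by (a) and (c), and $\mathbf L_n$ divides it on the right. Any operator that turns $\omega_n$ into the differential of a regular form on $U_n$, as in creative telescoping, is a left multiple of $\boldsymbol\Lambda_n$.

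**Theorem 2.** *If $1\le k\le n$ and $k\equiv n\pmod2$, then $\boldsymbol\Lambda_n(\tilde\chi^{(k)})=0$. Equivalently, $\mathbf L_k$ divides $\boldsymbol\Lambda_n$ on the right.*

*Proof.* Start from the physical torus $c_{k,k}=c$ in $U_k$, whose period is $\tilde\chi^{(k)}$. For $n=k+2,k+4,\dots$, Appendix B constructs cycles $c_{n,k}$ in $U_n$ such that
$$\int_{c_{n,k}}\omega_n=\frac{8k}{n(n-1)}\int_{c_{n-2,k}}\omega_{n-2}.\tag{11}$$
So a nonzero constant multiple of $\tilde\chi^{(k)}$ is a period of $\omega_n$. ∎

The construction adapts a familiar idea from integrable field theory, where residues at annihilation poles relate form factors with $n$ and $n-2$ particles [14].

## 6. Comments and speculations

For $n=3,4,5,6$, Theorem 1 accounts for the factors called $Y_3$ in [5], $M_2$ in [4], $L_5$ in [7] and $L_6$ in [8]. It also explains the passage from $\ln^2$ to $\ln^3$ noticed in [4]. At $w=0$ it gives the power three for $\mathbf L_4$, whereas Table 1 of the arXiv version of [4] lists the power one. The solutions of $M_2$ given in [7], which are cubic in $K$ and $E$, also require the power three.

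Theorem 2 establishes the relations $\mathbf L_n(\tilde\chi^{(k)})=0$ conjectured in [4], and their "Russian-doll" extension [6, 7], with $\boldsymbol\Lambda_n$ in place of $\mathbf L_n$. **We do not prove them for $\mathbf L_n$ itself.** An operator that annihilates all periods can have higher order than the minimal operator of one period [15].

The coefficients that best deplete $\tilde\chi^{(n)}$ were left in [7] to numerical determination, apart from the first one, $(n-2)/6$. All the values found in [4, 7, 8] fit the formula
$$\sum_n\Phi^{(n)}\vartheta^n=\sum_n\tilde\chi^{(n)}\sin^n\vartheta.\tag{12}$$
For instance, (12) gives
$$\Phi^{(5)}=\tilde\chi^{(5)}-\tfrac12\tilde\chi^{(3)}+\tfrac1{120}\tilde\chi^{(1)},\qquad\Phi^{(6)}=\tilde\chi^{(6)}-\tfrac23\tilde\chi^{(4)}+\tfrac2{45}\tilde\chi^{(2)}.$$
The formula is suggested by the trigonometric parametrization of the $\lambda$-extended correlations [16]. We conjecture that this $\Phi^{(n)}$ satisfies an equation of lower order than $\tilde\chi^{(n)}$ for every $n\ge3$. Neither theorem depends on this conjecture.

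## 7. Conclusion

The order four left factor found for $\tilde\chi^{(4)}$ in [4] is one case of a structure present for all $n$. Every $\tilde\chi^{(n)}$ with $n\ge2$ satisfies an inhomogeneous equation whose right-hand side is a nonzero form of degree $n-1$ in $K$ and $E$, and whose homogeneous part has logarithmic degree at most $n-2$. The order and the irreducible factors of that homogeneous part remain unknown for general $n$. They are described in [10] for $n\le6$.

## Appendix A

We prove Proposition 1. Put $m^2=\varepsilon/w$ and $\ell=\ln(1/m)$. Constants may depend on $n$ but not on $m$.

**Rapidity variables.** Take $\phi_i\in[-\pi,\pi]$, and set
$$e_i=\sqrt{m^2+\phi_i^2},\qquad\rho=\sum_ie_i.$$
The definition of $\gamma_i$ reads
$$4\sinh^2(\gamma_i/2)=m^2+4\sin^2(\phi_i/2).\tag{A.1}$$
So $\gamma_i/e_i$ lies between two positive constants. Also $0\le g_{ij}\le1$, since
$$|\sin\tfrac12(\phi_i-\phi_j)|\le\sinh\tfrac12\gamma_i+\sinh\tfrac12\gamma_j\le\sinh\tfrac12(\gamma_i+\gamma_j).$$

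Insert $1=\sum_ie_i/\rho$ in (1). By permutation symmetry this sum may be replaced by $ne_1/\rho$. Eliminate $\phi_1$ by the constraint, and put $\phi_j=m\sinh\theta_j$ for $j\ge2$, so that $d\phi_j=e_j\,d\theta_j$. Then
$$\tilde\chi^{(n)}=\frac1{(n-1)!\,(2\pi)^{n-1}}\int\mathcal F\,d\theta_2\cdots d\theta_n,\qquad\mathcal F=\frac F\rho\prod_{i=1}^ne_i.\tag{A.2}$$

Let $\tau=\max_{j\ge2}|\theta_j|$. The domain is the cube $\tau\le\operatorname{arsinh}(\pi/m)=\ell+O(1)$, and the shell between $\tau$ and $\tau+d\tau$ has volume proportional to $\tau^{n-2}d\tau$. The constraint gives $|\phi_1|\le\sum_{j\ge2}|\phi_j|$, hence $e_1\le\sum_{j\ge2}e_j$. Therefore
$$m\cosh\tau\le\rho\le2(n-1)\,m\cosh\tau.\tag{A.3}$$

Fix $\kappa$ so large that $\rho\le1$ on the smaller cube $B=\{\tau\le\ell-\kappa\}$. On $B$ we have $\phi_1=-\sum_{j\ge2}\phi_j$ exactly. On the rest of the domain, $\rho$ is bounded below and so $\mathcal F$ is bounded. That part contributes $O(\ell^{n-2})$.

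**Expansion on $B$.** From (A.1),
$$\gamma_i=e_i-b_i+O(e_i^5),\qquad b_i=\frac{e_i^4+\phi_i^4}{24e_i}.$$
Expanding the three factors of $F$ gives, uniformly on $B$,
$$\mathcal F=\mathcal F_0\,\big(1+q+O(\rho^4)\big),\qquad\mathcal F_0=\frac2{\rho^2}\prod_{i<j}\Big(\frac{\phi_i-\phi_j}{e_i+e_j}\Big)^2\le\frac2{\rho^2},\tag{A.4}$$
where $q=O(\rho^2)$ is
$$q=\sum_i\Big(\frac{b_i}{e_i}-\frac{e_i^2}6\Big)+\Big(\frac{\sum_ib_i}\rho+\frac{\rho^2}{12}\Big)+\sum_{i<j}\Big(\frac{2(b_i+b_j)}{e_i+e_j}-\frac{(\phi_i-\phi_j)^2+(e_i+e_j)^2}{12}\Big).\tag{A.5}$$
By (A.3), the error term in (A.4) is $O(e^{2(\tau-\ell)})$. It integrates to $O(\ell^{n-2})$.

**The pole.** Extend $\mathcal F_0$ to $\mathbb R^{n-1}$ by setting $\phi_1=-\sum_{j\ge2}\phi_j$. Then $m^2\mathcal F_0$ is independent of $m$ and is $O(e^{-2\tau})$. The integral of $\mathcal F_0$ over $\mathbb R^{n-1}$ is thus a constant times $m^{-2}=1/(4\varepsilon)-1/4$. The part outside $B$ is $O(\ell^{n-2})$.

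**The logarithm.** The function $\mathcal F_0q$ is uniformly bounded. Put $\theta_j=\ell t_j$ with $t\in(-1,1)^{n-1}$. For almost every $t$, the numbers $|t_j|$ are nonzero and distinct. Suppose that $|t_2|$ is the largest, and let $p=|\phi_2|$. As $m\to0$,
$$\phi_1/\phi_2\to-1,\qquad e_1/p,\ e_2/p\to1,\qquad e_j/p\to0\quad(j\ge3).$$
For each pair other than $(1,2)$, one of the two angles dominates both the other angle and $m$. Every factor of the product in (A.4) therefore tends to 1, and $p^2\mathcal F_0\to1/2$.

After division by $p^2$, the three terms of (A.5) tend to $-\frac16$, $\frac5{12}$ and $-\frac12$. In the third term only the pair $(1,2)$ survives: a pair with exactly one index in $\{1,2\}$ gives $\frac16-\frac16=0$, and the other pairs give zero. Hence $q/p^2\to-1/4$ and $\mathcal F_0q\to-1/8$. By dominated convergence,
$$\int_B\mathcal F_0\,q\;d\theta_2\cdots d\theta_n=-\tfrac18(2\ell)^{n-1}\big(1+o(1)\big).$$
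Substituting in (A.2), with $\ell=\frac12\ln(1/\varepsilon)+O(1)$, gives (6). ∎

## Appendix B

We construct the cycles $c_{n,k}$ and prove (11).

**Two identities.** Write $g(P,P')$ for the function (2), and let $\iota(x,Z)=(1/x,1/Z)$. This involution preserves $du$. Subtracting the equations (3) for two points gives
$$\sinh\tfrac{\gamma+\gamma'}2\,\sinh\tfrac{\gamma-\gamma'}2=\sin\tfrac{\phi+\phi'}2\,\sin\tfrac{\phi-\phi'}2 ,$$
a relation also used in [4]. Hence
$$g(\iota P,P')\,g(P,P')=1.\tag{B.1}$$
Near the diagonal, where $x^2\ne1$, the function $4g(P,P')/(u-u')^2$ is holomorphic and symmetric, and it equals 1 for $u=u'$. Its first derivatives therefore vanish there. With (B.1) this gives
$$g(\iota P,P')=\frac4{(u-u')^2}+O(1).\tag{B.2}$$

**The cycles.** For $r>1$ close to 1, let $\mathcal A_r$ be the component of $\{1/r\le|Z|\le r\}$ containing $\alpha$. Fix $r_0$ such that $0<|x|<1$ on $\mathcal A_{r_0}$.

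Assume inductively that $c_{n-2,k}$ is a finite sum of tori in the variables $P_3,\dots,P_n$ with the following property, for some $r<r_0$. On each torus, every point stays in the interior of $\mathcal A_r$ or of $\iota\mathcal A_r$, and there are $k$ more points of the first kind than of the second. This holds for $c_{k,k}$.

Let $P_2$ run over the oriented boundary $\partial\mathcal A_r$. Let $P_1=\iota P_0$, where $P_0$ runs over a small circle around $P_2$. Keep $P_3,\dots,P_{n-1}$ as on $c_{n-2,k}$, and move $P_n$ slightly so that $Z_3\cdots Z_n=Z_0/Z_2$. This defines $c_{n,k}$.

If the small circle is small enough, this cycle lies in $U_n$. Indeed, $x_ix_j=1$ implies $Z_i=Z_j^{\pm1}$ by (3). For $i\le2<j$ this is excluded by the moduli of $Z_i$ and $Z_j$. For the pair $(1,2)$ it is excluded because $Z_0$ is close to but different from $Z_2$, and $|Z_2|\ne1$. Also $x_1^2,x_2^2\ne1$, and the remaining conditions persist under a small perturbation of $c_{n-2,k}$.

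The inductive property holds for $c_{n,k}$ with a slightly larger $r$. The same radii work for all nearby $w$, so the cycles vary continuously with $w$.

**The residues.** By (B.1),
$$\omega_n=\frac{g(\iota P_0,P_2)}{4\pi^2n(n-1)}\,du_0\wedge du_2\wedge\Psi,\qquad\Psi=\Theta\Big(\frac{x_2}{x_0},\frac{Z_0}{Z_2}\Big)\prod_{j\ge3}\frac{g(P_2,P_j)}{g(P_0,P_j)}.$$
Here $\Theta(\xi,\zeta)$ is the form $\omega_{n-2}$ in the variables $Z_3,\dots,Z_{n-1}$ with two changes: the constraint is $Z_3\cdots Z_n=\zeta$, and the product $x_3\cdots x_n$ in the first factor of $F$ is multiplied by $\xi$. In particular, $\Theta(1,1)=\omega_{n-2}$.

By (B.2), the integral of $g(\iota P_0,P_2)\Psi\,du_0$ is $8\pi\mathrm i$ times $\partial\Psi/\partial u_0$ at $P_0=P_2$. At that point the product in $\Psi$ equals 1 identically in $P_3,\dots,P_n$, so its dependence on $P_0$ through $P_n$ does not contribute. Thus
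$$du_2\wedge\frac{\partial\Psi}{\partial u_0}=-\sum_{j\ge3}d_{P_2}\log g(P_2,P_j)\wedge\omega_{n-2}-\frac{dx_2}{x_2}\wedge\partial_\xi\Theta(1,1)+\frac{dZ_2}{Z_2}\wedge\partial_\zeta\Theta(1,1).$$
The last two terms integrate to zero over $\partial\mathcal A_r$, since $dx/x$ and $dZ/Z$ are holomorphic on $\mathcal A_r$.

If $P_j\in\mathcal A_r$, the function $g(\cdot,P_j)$ has one double zero and no pole in $\mathcal A_r$. If $P_j\in\iota\mathcal A_r$, it has one double pole and no zero there, by (B.1). By the argument principle, the first term integrates to $-4\pi\mathrm ik\,\omega_{n-2}$. The total factor is
$$\frac{(8\pi\mathrm i)(-4\pi\mathrm ik)}{4\pi^2n(n-1)}=\frac{8k}{n(n-1)},$$
which proves (11). ∎

## References

[1] T. T. Wu, B. M. McCoy, C. A. Tracy and E. Barouch, Phys. Rev. B **13** (1976) 316.

[2] B. Nickel, J. Phys. A **32** (1999) 3889; J. Phys. A **33** (2000) 1693.

[3] N. Zenine, S. Boukraa, S. Hassani and J.-M. Maillard, J. Phys. A **37** (2004) 9651, arXiv:math-ph/0407060.

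[4] N. Zenine, S. Boukraa, S. Hassani and J.-M. Maillard, *Ising model susceptibility: Fuchsian differential equation for χ⁽⁴⁾ and its factorization properties* (2005), arXiv:cond-mat/0502155.

[5] N. Zenine, S. Boukraa, S. Hassani and J.-M. Maillard, *Square lattice Ising model susceptibility: connection matrices and singular behavior of χ⁽³⁾ and χ⁽⁴⁾* (2005), arXiv:math-ph/0506065.

[6] S. Boukraa, A. J. Guttmann, S. Hassani, I. Jensen, J.-M. Maillard, B. Nickel and N. Zenine, *Experimental mathematics on the magnetic susceptibility of the square lattice Ising model* (2008), arXiv:0808.0763.

[7] A. Bostan, S. Boukraa, A. J. Guttmann, S. Hassani, I. Jensen, J.-M. Maillard and N. Zenine, *High order Fuchsian equations for the square lattice Ising model: χ̃⁽⁵⁾* (2009), arXiv:0904.1601.

[8] S. Boukraa, S. Hassani, I. Jensen, J.-M. Maillard and N. Zenine, *High order Fuchsian equations for the square lattice Ising model: χ⁽⁶⁾* (2009), arXiv:0912.4968.

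[9] B. Nickel et al., *Square lattice Ising model χ̃⁽⁵⁾ ODE in exact arithmetic*, J. Phys. A **43** (2010) 195205.

[10] S. Boukraa, S. Hassani and J.-M. Maillard, *The Ising model and Special Geometries* (2014), arXiv:1402.6291.

[11] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Mathematics 163, Springer (1970), chapter II, §7.

[12] L. Illusie, *Grothendieck and vanishing cycles*, Ann. Fac. Sci. Toulouse Math. (6) **30** (2021) 83.

[13] A. Dimca and M. Saito, *Number of Jordan blocks of the maximal size for local monodromies* (2012), arXiv:1206.3895.

[14] F. A. Smirnov, *Form Factors in Completely Integrable Models of Quantum Field Theory*, World Scientific (1992).

[15] S. Chen et al., *Non-minimality of minimal telescopers explained by residues* (2025), arXiv:2502.03757.

[16] B. M. McCoy, M. Assis, S. Boukraa, S. Hassani, J.-M. Maillard, W. P. Orrick and N. Zenine, *The saga of the Ising susceptibility* (2010), arXiv:1003.0751.
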